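\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{B_{p,\infty}^{\bm{k}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title{Korevaar--Schoen $p$-energy forms via almost minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

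\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kajino and Shimizu on the existence and
properties of Korevaar--Schoen $p$-energy forms under weak monotonicity, in its full
generality. We choose a bounded function of almost minimal energy in each ball of a
countable base of $L^p$ and show that these functions are dense in the energy space.
The theorem then follows by integrating pointwise inequalities. Clarkson's
inequalities, reflexivity, weak topologies and the general theory of $p$-energy forms
are not needed. We also obtain the associated $p$-energy measures for all functions
of finite energy, with no continuity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec.intro}

Let $p\in(1,\infty)$, let $(K,d)$ be a separable metric space and let $m$ be a
$\sigma$-finite Borel measure on $K$. Given non-negative kernels
$\bm{k}=\{k_r\}_{r>0}$, we study the behavior as $r\downarrow0$ of the functionals
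\begin{equation}\label{e:J}
 J_r(f)\coloneqq\int_K\int_K\abs{f(x)-f(y)}^p\,k_r(x,y)\,m(dy)\,m(dx)
\end{equation}
on the space $\B$ of those $f\in L^p(K,m)$ for which $\sup_{r>0}J_r(f)<\infty$.
The model case is
\[
 k_r(x,y)=\frac{\one_{B_d(x,r)}(y)}{r^{sp}\,m(B_d(x,r))},
\]
where $B_d(x,r)$ is the open ball. With $s=1$ it goes back to Korevaar and Schoen
\cite{KS93} and gives the Sobolev space $W^{1,p}$ on $\R^n$, whereas fractals such as
the Sierpi\'nski carpet call for $s>1$. Baudoin \cite{Bau} singled out the
\emph{weak monotonicity} estimate
\[
 \sup_{r>0}J_r(f)\le C\liminf_{r\downarrow0}J_r(f),\qquad f\in\B,
\]
as a basis for a theory covering both situations. Kajino and Shimizu
\cite[Theorem 3.8]{KS} showed that, for arbitrary kernels, this estimate alone makes
$J_r$ converge pointwise on $\B$ along a subsequence. They also established
contraction, differentiability, H\"older continuity, locality and invariance
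properties of the limit, which is called a \emph{Korevaar--Schoen $p$-energy form}.
(See \cite{AB} for a different construction, by $\Gamma$-convergence, on doubling
spaces with a Poincar\'e inequality.)

Our purpose is to give a simpler proof of this result, stated below as
Theorem~\ref{thm.main}. The main difficulty is to find one subsequence that serves
all $f$ at once, and it is resolved by showing that $\B$ is separable. The proof in
\cite{KS}, which follows \cite{Bau} at this point, has four steps: $\B$ is complete;
by Clarkson's inequalities it has an equivalent uniformly convex norm; by the
Milman--Pettis theorem it is reflexive; and a reflexive space that injects
continuously into a separable one is separable \cite[Proposition 4.1]{AHM}. For the
properties of the limit, that proof draws three further ingredients from the theory
of $p$-energy forms in \cite{KSgc}: differentiability, the convergence in energy of
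truncations, and implications between several versions of strong locality. We know of
no other proof; the recent papers \cite{BPY,Shi} rely on the results of \cite{KS}.

We replace the four steps, together with the result on truncations, by one direct
argument. Take a countable base of $L^p(K,m)$ consisting of balls, and in each ball
pick a bounded function that almost minimizes $\limsup_{r\downarrow0}J_r$. If the
balls shrink to $f\in\B$, then the infima increase to a finite limit, and the strict
convexity of $\abs{t}^p$ forces the chosen functions to converge to $f$ in energy.
Thus $\B$ has a countable dense set of \emph{bounded} functions
(Proposition~\ref{prop.dense}). Countability gives the subsequence. Boundedness shows
that, for asymptotically local kernels, no energy survives away from the diagonal,
which reduces all the locality statements to identities between real numbers.
Differentiability comes from the inequality that is needed for the H\"older estimate
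anyway. Apart from the separability of $L^p(K,m)$, only calculus and basic
integration theory are used.

Let us indicate where the ingredients come from. That almost minimizers over nested
convex sets form a Cauchy sequence is the classical idea behind the projection
theorem and Koml\'os-type lemmas; see \cite[Lemma A1.1]{DS} and \cite{BSV}. A related
midpoint criterion for $p$-energy forms satisfying Clarkson's inequalities appears in
\cite[Lemma 4.2]{Sas}. The convexity of a $\limsup$ of energies was exploited in
\cite{AHM,Bau,KS}, and it is well known that the uniform convexity of $L^p$ does not
require Clarkson's inequalities (see \cite[Proposition 2.4.19]{HKST}). What we add is
the minimization over a countable base, which produces the dense set directly. The
diagonal argument, the splitting of $K\times K$ near the diagonal, and the proofs of
parts \ref{it.a}, \ref{it.c}, \ref{it.d} and \ref{it.f} of Theorem~\ref{thm.main} are
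essentially those of \cite{KS}. Differentiating the limit by means of a remainder
estimate uniform in $r$ is done in \cite{Shi}, with a different estimate.

Section~\ref{sec.pre} contains the terminology and three elementary inequalities,
and Section~\ref{sec.form} contains the proof of the theorem.
Section~\ref{sec.meas} is a supplement, in which we construct the associated
$p$-energy measures and remove the continuity assumption from
\cite[Theorem 4.2]{KS}. We do not revisit the separate results of
\cite[Sections 5 and 6]{KS}, which verify weak monotonicity on particular spaces.

\begin{notation}
The following conventions are in force in all sections.
\begin{enumerate}[(1),itemsep=0pt]
\item The exponent $p\in(1,\infty)$ is fixed. Maximum and minimum are denoted by
 $\vee$ and $\wedge$, and $a^+\coloneqq a\vee0$. We agree that $0\cdot\infty=0$ and
 $0^0=1$.
\item We put $\alpha\coloneqq(p-1)\wedge1$ and
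 $\gamma_p(a)\coloneqq\sgn(a)\abs{a}^{p-1}$ for $a\in\R$.
\item For a scalar- or vector-valued function $f$ on $K$, we put
 $\Delta f(x,y)\coloneqq f(x)-f(y)$.
\item For a Borel function $f$ on $K$, $\supp_m[f]$ is the smallest closed set
 outside which $f=0$ $m$-a.e.
\end{enumerate}
\end{notation}

\section{\texorpdfstring{$p$}{p}-Energy forms and elementary inequalities}
\label{sec.pre}

We begin with the terminology of \cite{KS,KSgc}.

\begin{defn}
Let $\mathcal{F}$ be a linear subspace of $L^p(K,m)$ and let
$\E\colon\mathcal{F}\to[0,\infty)$.
\begin{enumerate}[(1),itemsep=0pt]
\item We call $(\E,\mathcal{F})$ a \emph{$p$-energy form} if $\E^{1/p}$ is a
 seminorm. Whenever the derivative exists, we write
 $\E(f;g)\coloneqq\frac1p\frac{d}{dt}\E(f+tg)\big|_{t=0}$.
\item The \emph{generalized $p$-contraction property} is the following condition.
 Let $n_1,n_2\in\N$ and $0<q_1\le p\le q_2\le\infty$, and let
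 $T\colon\R^{n_1}\to\R^{n_2}$ satisfy $T(0)=0$ and
 $\norm{T(x)-T(y)}_{\ell^{q_2}}\le\norm{x-y}_{\ell^{q_1}}$ for all $x,y$. Then for
 each $\bm{u}\in\mathcal{F}^{n_1}$, the function $\bm{v}=T(\bm{u})$ belongs to
 $\mathcal{F}^{n_2}$ and
 \begin{equation}\label{e:GC}
  \bigl\lVert(\E(v_l)^{1/p})_{l=1}^{n_2}\bigr\rVert_{\ell^{q_2}}
  \le\bigl\lVert(\E(u_i)^{1/p})_{i=1}^{n_1}\bigr\rVert_{\ell^{q_1}}.
 \end{equation}
\end{enumerate}
\end{defn}

The next lemma is standard. What matters is that its constants do not depend on the
measure.

\begin{lem}\label{lem.ineq}
Let $\mu$ be any measure and let $\norm{\,\cdot\,}_p$ be the norm of $L^p(\mu)$.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item\label{it.convex} For each $\varepsilon>0$ there is $c=c(p,\varepsilon)>0$ such
 that for all $F,G\in L^p(\mu)$,
 \[
  \norm{F-G}_p^p+2c\,\norm{(F+G)/2}_p^p
  \le(c+\varepsilon)\bigl(\norm{F}_p^p+\norm{G}_p^p\bigr).
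 \]
\item\label{it.holder} For all $F,G,H\in L^p(\mu)$,
 \[
  \int\abs{\gamma_p(F)-\gamma_p(G)}\,\abs{H}\,d\mu
  \le2p\,\bigl(\norm{F}_p\vee\norm{G}_p\bigr)^{(p-2)^+}
  \norm{F-G}_p^{\alpha}\,\norm{H}_p.
 \]
\item\label{it.mink} Let $0<q_1\le p\le q_2\le\infty$. If $\bm{F}\in L^p(\mu)^{n_1}$
 and a measurable $\R^{n_2}$-valued function $\bm{G}$ satisfy
 $\norm{\bm{G}}_{\ell^{q_2}}\le\norm{\bm{F}}_{\ell^{q_1}}$ $\mu$-a.e., then
 \[
  \bigl\lVert(\norm{G_l}_p)_{l}\bigr\rVert_{\ell^{q_2}}
  \le\bigl\lVert(\norm{F_i}_p)_{i}\bigr\rVert_{\ell^{q_1}}.
 \]
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it.convex}: It is enough to treat real numbers $a,b$, and by homogeneity we may
assume $\abs{a}^p+\abs{b}^p=1$. The claim then reads
$\abs{a-b}^p\le\varepsilon+c\,\theta$, where $\theta\coloneqq1-2\abs{(a+b)/2}^p$.
By strict convexity, $\theta\ge0$ with equality only for $a=b$. Hence
$\abs{a-b}^p/\theta$ is bounded on the compact set where $\abs{a-b}^p\ge\varepsilon$,
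and any positive upper bound serves as $c$.

\ref{it.holder}: If $p\le2$, then
$\abs{\gamma_p(a)-\gamma_p(b)}\le2\abs{a-b}^{p-1}$. This follows from the
subadditivity of $t^{p-1}$ when $ab\ge0$, and from $\abs{a}\vee\abs{b}\le\abs{a-b}$
when $ab<0$. Now apply H\"older's inequality. If $p>2$, the mean value theorem gives
the bound $(p-1)(\abs{a}\vee\abs{b})^{p-2}\abs{a-b}$ instead. Apply H\"older's
inequality with exponents $\frac{p}{p-2},p,p$ and use
$\norm{\abs{F}\vee\abs{G}}_p\le2^{1/p}(\norm{F}_p\vee\norm{G}_p)$.

\ref{it.mink}: Clearly $G_l\in L^p(\mu)$. The triangle inequalities in
$\ell^{q_2/p}$ and in $L^{p/q_1}(\mu)$ give
\[
 \Bigl\lVert\Bigl(\int\abs{G_l}^p\,d\mu\Bigr)_l\Bigr\rVert_{\ell^{q_2/p}}
 \le\int\norm{\bm{G}}_{\ell^{q_2}}^p\,d\mu
 \le\int\Bigl(\sum_i\abs{F_i}^{q_1}\Bigr)^{p/q_1}d\mu
 \le\Bigl(\sum_i\norm{F_i}_p^{q_1}\Bigr)^{p/q_1}.\qedhere
\]
\end{proof}

\section{Existence and properties of Korevaar--Schoen
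\texorpdfstring{$p$}{p}-energy forms}\label{sec.form}

From now on the setting is that of \cite[Section 3]{KS}: $(K,d)$ is a separable
metric space with at least two points, $m$ is a $\sigma$-finite Borel measure with
full support, and $k_r\colon K\times K\to[0,\infty]$ is Borel for each $r>0$. In
particular, $L^p(K,m)$ is separable and non-zero.

\begin{defn}
Put $m_r(dx\,dy)\coloneqq k_r(x,y)\,m(dy)\,m(dx)$, so that \eqref{e:J} becomes
$J_r(f)=\int\abs{\Delta f}^p\,dm_r$. For $f\in L^p(K,m)$ let
\[
 S(f)\coloneqq\sup_{r>0}J_r(f),\qquad L(f)\coloneqq\limsup_{r\downarrow0}J_r(f).
\]
The linear space $\B\coloneqq\{f\in L^p(K,m)\mid S(f)<\infty\}$ carries the norm
$\norm{f}_{L^p(K,m)}+S(f)^{1/p}$.
\end{defn}

Each $J_r^{1/p}$ is a seminorm on $\B$, and differentiation under the integral sign
gives
\begin{equation}\label{e:Jfg}
 J_r(f;g)=\int\gamma_p(\Delta f)\,\Delta g\,dm_r,\qquad f,g\in\B.
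\end{equation}
Moreover, Fatou's lemma, applied for each $r$ to an $m$-a.e.\ convergent
subsequence, shows that
\begin{equation}\label{e:closed}
 \{f\in L^p(K,m)\mid S(f)\le A\}\text{ is closed in $L^p(K,m)$ for each $A\ge0$.}
\end{equation}

\begin{defn}[{\cite[Definition 3.5]{KS}}]
\begin{enumerate}[(1),itemsep=0pt]
\item \emph{Weak monotonicity} is the condition that, for some $C\in[1,\infty)$,
 \begin{equation}\label{WM}
  S(f)\le C\liminf_{r\downarrow0}J_r(f)\qquad\text{for all }f\in\B.\tag{WM}
 \end{equation}
\item Write $O_\delta\coloneqq\{(x,y)\in K\times K\mid d(x,y)\ge\delta\}$. The
 family $\bm{k}$ is \emph{asymptotically local} if there are numbers $\delta(r)>0$
 such that $\delta(r)\to0$ and $m_r(O_{\delta(r)})\to0$ as $r\downarrow0$.
\end{enumerate}
\end{defn}

The following proposition is the key step.

\begin{prop}\label{prop.dense}
If \eqref{WM} holds, then $\B$ has a countable dense subset $\mathscr{C}$ consisting
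of bounded functions.
\end{prop}

\begin{proof}
Let $V\coloneqq\B\cap L^\infty(K,m)$ and let $\mathscr{U}$ be a countable base of
the topology of $L^p(K,m)$ consisting of open balls. For each $U\in\mathscr{U}$ that
meets $V$, choose $g_U\in U\cap V$ with
\[
 L(g_U)\le\inf_{U\cap V}L+\diam U.
\]
Let $\mathscr{C}$ be the set of these $g_U$.

Given $f\in\B$, take $U_1\supseteq U_2\supseteq\cdots$ in $\mathscr{U}$ with
$f\in U_j$ and $\diam U_j\le1/j$. The truncations $f_N\coloneqq(-N)\vee(f\wedge N)$
converge to $f$ in $L^p(K,m)$ and satisfy $\abs{\Delta f_N}\le\abs{\Delta f}$. Hence
every $U_j$ meets $V$, and the numbers $\lambda_j\coloneqq\inf_{U_j\cap V}L$
increase to a limit $\lambda\le L(f)<\infty$. The functions $g_j\coloneqq g_{U_j}$
converge to $f$ in $L^p(K,m)$, so it remains to show that $S(g_j-f)\to0$.

Let $\varepsilon>0$ and $l\ge j$. By Lemma~\ref{lem.ineq}-\ref{it.convex} with
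$\mu=m_r$,
\[
 J_r(g_j-g_l)+2c\,J_r\Bigl(\frac{g_j+g_l}{2}\Bigr)
 \le(c+\varepsilon)\bigl(J_r(g_j)+J_r(g_l)\bigr).
\]
Let $r\downarrow0$. Using $\liminf A_r+\limsup A'_r\le\limsup(A_r+A'_r)$ on the
left, and then \eqref{WM}, we get
\[
 C^{-1}S(g_j-g_l)+2c\,L\Bigl(\frac{g_j+g_l}{2}\Bigr)
 \le(c+\varepsilon)\bigl(L(g_j)+L(g_l)\bigr)
 \le2(c+\varepsilon)(\lambda+1/j).
\]
The midpoint $(g_j+g_l)/2$ lies in the convex set $U_j\cap V$, on which
$L\ge\lambda_j$. Therefore
\[
 C^{-1}S(g_j-g_l)\le2(c+\varepsilon)(\lambda+1/j)-2c\lambda_j.
\]
Letting $l\to\infty$, we may replace $g_l$ by $f$ because of \eqref{e:closed}. Since
$c$ does not depend on $j$, it follows that
$\limsup_{j\to\infty}S(g_j-f)\le2C\lambda\varepsilon$, and $\varepsilon$ was
arbitrary.
\end{proof}

\begin{cor}\label{cor.far}
If \eqref{WM} holds and $\bm{k}$ is asymptotically local, then
\[
 \lim_{r\downarrow0}\int_{O_\delta}\abs{\Delta f}^p\,dm_r=0
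 \qquad\text{for all $f\in\B$ and $\delta>0$.}
\]
\end{cor}

\begin{proof}
For $g\in\mathscr{C}$, the $p$-th root of the integral is at most
\[
 S(f-g)^{1/p}+2\norm{g}_{L^\infty(K,m)}\,m_r(O_\delta)^{1/p}.
\]
The second term tends to $0$ as $r\downarrow0$, since
$O_\delta\subseteq O_{\delta(r)}$ for small $r$. The first can be made arbitrarily
small by the choice of $g$.
\end{proof}

We are ready for the theorem of Kajino and Shimizu.

\begin{thm}[{\cite[Theorem 3.8]{KS}}]\label{thm.main}
Assume \eqref{WM}. From every sequence of positive numbers tending to $0$ one can
extract a subsequence $\{r_n\}_{n\in\N}$ for which
\begin{equation}\label{e:limit}
 \E(f)\coloneqq\lim_{n\to\infty}J_{r_n}(f)
 \quad\text{exists in $[0,\infty)$ for all $f\in\B$.}
\end{equation}
Whenever $r_n\to0$ and \eqref{e:limit} holds, $\E$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it.a} $(\E,\B)$ is a $p$-energy form and, with $C$ as in \eqref{WM},
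 \[
  C^{-1}S(f)\le\E(f)\le C\liminf_{r\downarrow0}J_r(f),\qquad f\in\B.
 \]
 If $m(K)<\infty$, then $\one_K\in\B$ and $\E(\one_K)=0$.
\item\label{it.b} $(\E,\B)$ has the generalized $p$-contraction property. For all
 $f,g\in\B$, both sides of the following equality exist in $\R$, and
 \begin{equation}\label{e:two}
  \E(f;g)=\lim_{n\to\infty}J_{r_n}(f;g).
 \end{equation}
\item\label{it.c} \textup{(Function-wise contraction)} Let $n_1,n_2\in\N$,
 $0<q_1\le p\le q_2\le\infty$, $\bm{u}\in(\B)^{n_1}$ and $\bm{v}\in L^p(K,m)^{n_2}$.
 If $\norm{\Delta\bm{v}}_{\ell^{q_2}}\le\norm{\Delta\bm{u}}_{\ell^{q_1}}$ holds
 $m\times m$-a.e., then $\bm{v}\in(\B)^{n_2}$ and \eqref{e:GC} holds.
\item\label{it.d} \textup{(Local H\"older continuity)} For all $f_1,f_2,g\in\B$,
 \[
  \abs{\E(f_1;g)-\E(f_2;g)}
  \le2p\,\bigl(\E(f_1)\vee\E(f_2)\bigr)^{\frac{(p-2)^+}{p}}
  \E(f_1-f_2)^{\frac{(p-1)\wedge1}{p}}\E(g)^{\frac1p}.
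 \]
\item\label{it.e} \textup{(Strong locality)} Let $\bm{k}$ be asymptotically local.
 Call $h_1,h_2\in\B$ \emph{separated} if, for some $a_1,a_2\in\R$, the sets
 $\supp_m[h_1-a_1\one_K]$ and $\supp_m[h_2-a_2\one_K]$ are disjoint and at least one
 of them is compact. Let $f_1,f_2,g\in\B$.
 \begin{enumerate}[label=\textup{(\roman*)}]
 \item If $f_1$ and $f_2$ are separated, then
  \begin{align*}
   \E(f_1+f_2+g)+\E(g)&=\E(f_1+g)+\E(f_2+g),\\
   \E(f_1+f_2;g)&=\E(f_1;g)+\E(f_2;g).
  \end{align*}
 \item If $f_1-f_2$ and $g$ are separated, then
  \[
   \E(f_1;g)=\E(f_2;g)\qquad\text{and}\qquad\E(g;f_1)=\E(g;f_2).
  \]
 \end{enumerate}
\item\label{it.f} \textup{(Invariance)} Let $T\colon K\to K$ be a Borel map with
 $m\circ T^{-1}=m$ such that, for each $r>0$, $k_r(T(x),T(y))=k_r(x,y)$ holds
 $m\times m$-a.e. Then $f\circ T\in\B$ and $\E(f\circ T)=\E(f)$ for all $f\in\B$.
\end{enumerate}
\end{thm}

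\begin{proof}
Let $\mathscr{C}$ be as in Proposition~\ref{prop.dense}. By diagonalization, choose
the subsequence so that $J_{r_n}(g)$ converges for every $g\in\mathscr{C}$. For
$f\in\B$ we have
\[
 \sup_{n}\abs{J_{r_n}(f)^{1/p}-J_{r_n}(g)^{1/p}}\le S(f-g)^{1/p}.
\]
Thus $\{J_{r_n}(f)^{1/p}\}_n$ is a uniform limit of convergent sequences, which
proves \eqref{e:limit}. In the rest of the proof, $r_n\to0$ is any sequence
satisfying \eqref{e:limit}.

\ref{it.a}: A pointwise limit of seminorms is a seminorm. The bounds follow from
\eqref{WM} and $\liminf_{r\downarrow0}J_r(f)\le\E(f)\le S(f)$, and the last claim
follows from $\Delta\one_K=0$.

\ref{it.c}: Lemma~\ref{lem.ineq}-\ref{it.mink} with $\mu=m_r$ gives \eqref{e:GC}
with $J_r$ in place of $\E$. Its right-hand side is bounded in $r$, so
$\bm{v}\in(\B)^{n_2}$, and we can pass to the limit along $\{r_n\}$.

\ref{it.b}: The contraction property is the case $\bm{v}=T(\bm{u})$ of \ref{it.c};
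here $\bm{v}\in L^p(K,m)^{n_2}$ because
$\norm{T(\bm{u})}_{\ell^{q_2}}\le\norm{\bm{u}}_{\ell^{q_1}}$. Now let $f,g\in\B$.
The derivative of $t\mapsto J_r(f+tg)$ is $pJ_r(f+tg;g)$. By the mean value theorem,
\eqref{e:Jfg} and Lemma~\ref{lem.ineq}-\ref{it.holder},
\begin{equation}\label{e:quot}
 \Bigl\lvert\frac{J_r(f+tg)-J_r(f)}{pt}-J_r(f;g)\Bigr\rvert\le M\abs{t}^{\alpha},
 \qquad r>0,\quad 0<\abs{t}\le1,
\end{equation}
where $M$ depends only on $p$, $S(f)$ and $S(g)$. For each $t$ the difference
quotient converges along $\{r_n\}$. Hence $\{J_{r_n}(f;g)\}_n$ is also a uniform
limit of convergent sequences, and so converges. Putting $r=r_n$ in \eqref{e:quot}
and letting $n\to\infty$ and then $t\to0$, we see that $\E(f;g)$ exists and satisfies
\eqref{e:two}.

\ref{it.d}: Apply Lemma~\ref{lem.ineq}-\ref{it.holder} to
$\Delta f_1,\Delta f_2,\Delta g$ with $\mu=m_{r_n}$, and let $n\to\infty$ using
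\eqref{e:Jfg} and \eqref{e:two}.

\ref{it.e}: Let $h_1,h_2$ be separated. Their two supports are disjoint closed sets,
one of them compact, so there is $\delta>0$ such that every pair $\{x,y\}$ with
$d(x,y)<\delta$ misses at least one of them. Consequently
\begin{equation}\label{e:sep}
 \Delta h_1\cdot\Delta h_2=0\qquad\text{$m\times m$-a.e.\ outside $O_\delta$.}
\end{equation}
By \eqref{e:limit} and \eqref{e:two}, the four identities to be proved say that
\[
 \lim_{n\to\infty}\int\Phi(\Delta f_1,\Delta f_2,\Delta g)\,dm_{r_n}=0,
\]
where $\Phi(s_1,s_2,t)$ is, respectively,
\begin{gather*}
 \abs{s_1+s_2+t}^p+\abs{t}^p-\abs{s_1+t}^p-\abs{s_2+t}^p,\qquad
 \bigl(\gamma_p(s_1+s_2)-\gamma_p(s_1)-\gamma_p(s_2)\bigr)t,\\
 \bigl(\gamma_p(s_1)-\gamma_p(s_2)\bigr)t,\qquad\gamma_p(t)(s_1-s_2).
\end{gather*}
The first two functions vanish when $s_1s_2=0$, and the last two vanish when
$(s_1-s_2)t=0$. In each case, therefore, \eqref{e:sep} reduces the integral to one
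over some $O_\delta$. This tends to $0$ by Corollary~\ref{cor.far}, because
$\abs{\Phi}$ is at most a constant multiple of $\abs{s_1}^p+\abs{s_2}^p+\abs{t}^p$.

\ref{it.f}: The maps $T$ and $T\times T$ preserve $m$ and $m\times m$, respectively.
Hence $f\circ T\in L^p(K,m)$, and the invariance of $k_r$ gives
$J_r(f\circ T)=J_r(f)$ for every $r>0$.
\end{proof}

\section{Associated \texorpdfstring{$p$}{p}-energy measures}\label{sec.meas}

In this section we adopt the hypotheses of \cite[Theorem 4.2]{KS}: $K$ is locally
compact, $\bm{k}$ is asymptotically local, \eqref{WM} holds, and $\B\cap C_c(K)$ is
uniformly dense in the space $C_c(K)$ of compactly supported continuous functions.
We write $C_0(K)$ for the uniform closure of $C_c(K)$, fix $r_n\to0$ satisfying
\eqref{e:limit}, and put
\[
 I_n(u,\varphi)\coloneqq\int\varphi(x)\abs{\Delta u(x,y)}^p\,m_{r_n}(dx\,dy),
 \qquad u\in\B,\quad\varphi\in C_0(K).
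\]

The next result is proved in \cite[Theorem 4.2]{KS} for bounded continuous $u$, and
the measures are extended to the closure of the set of such $u$ in
\cite[Theorem 4.5]{KS}. We start from the same expansion as in \cite{KS}, but
control the error by the oscillation of the test function instead of that of $u$.

\begin{thm}\label{thm.meas}
For every $u\in\B$ there is a unique finite positive Radon measure
$\Gamma\langle u\rangle$ on $K$ such that
\begin{equation}\label{e:meas}
 \int_K\varphi\,d\Gamma\langle u\rangle=\lim_{n\to\infty}I_n(u,\varphi),
 \qquad\varphi\in C_0(K),
\end{equation}
and it satisfies $\Gamma\langle u\rangle(K)\le\E(u)$. If $u$ is bounded, then
$\Gamma\langle u\rangle$ is the only positive Radon measure with
\begin{equation}\label{e:formula}
 \int_K\varphi\,d\Gamma\langle u\rangle
 =\E(u;u\varphi)-\Bigl(\frac{p-1}{p}\Bigr)^{p-1}
 \E\bigl(\abs{u}^{\frac{p}{p-1}};\varphi\bigr),\qquad\varphi\in\B\cap C_c(K).
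\end{equation}
\end{thm}

\begin{proof}
Put $q\coloneqq p/(p-1)$. First let $u\in\B$ be bounded and let
$\varphi\in\B\cap C_c(K)$. Then $u\varphi\in\B$ because
$\Delta(u\varphi)=\varphi(x)\Delta u+u(y)\Delta\varphi$, and $\abs{u}^q\in\B$ because
$\abs{t}^q$ is locally Lipschitz and vanishes at $0$. For each $(x,y)$, the mean
value theorem gives $\xi$ between $u(x)$ and $u(y)$ with
$\Delta(\abs{u}^q)=q\sgn(\xi)\abs{\xi}^{1/(p-1)}\Delta u$. Equivalently,
$q^{1-p}\gamma_p(\Delta(\abs{u}^q))=\xi\,\gamma_p(\Delta u)$. Hence
\[
 \gamma_p(\Delta u)\Delta(u\varphi)
 -q^{1-p}\gamma_p\bigl(\Delta(\abs{u}^q)\bigr)\Delta\varphi
 -\varphi(x)\abs{\Delta u}^p
 =(u(y)-\xi)\,\gamma_p(\Delta u)\,\Delta\varphi,
\]
and the absolute value of the right-hand side is at most
$\abs{\Delta u}^p\abs{\Delta\varphi}$. Integrating, we obtain for every $\delta>0$
\begin{multline*}
 \bigl\lvert J_{r_n}(u;u\varphi)-q^{1-p}J_{r_n}(\abs{u}^q;\varphi)
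 -I_n(u,\varphi)\bigr\rvert\\
 \le S(u)\sup_{d(x,y)<\delta}\abs{\Delta\varphi(x,y)}
 +2\norm{\varphi}_{\sup}\int_{O_\delta}\abs{\Delta u}^p\,dm_{r_n}.
\end{multline*}
Let $n\to\infty$ and then $\delta\downarrow0$. By \eqref{e:two},
Corollary~\ref{cor.far} and the uniform continuity of $\varphi$, the sequence
$I_n(u,\varphi)$ converges to the right-hand side of \eqref{e:formula}.

Next, for arbitrary $u,v\in\B$ and $\varphi,\psi\in C_0(K)$, the inequality
$\bigl\lvert\abs{a}^p-\abs{b}^p\bigr\rvert\le p(\abs{a}+\abs{b})^{p-1}\abs{a-b}$ and
H\"older's inequality give
\[
 \abs{I_n(u,\varphi)-I_n(v,\psi)}
 \le\norm{\varphi-\psi}_{\sup}S(u)
 +p\norm{\psi}_{\sup}\bigl(S(u)^{1/p}+S(v)^{1/p}\bigr)^{p-1}S(u-v)^{1/p}.
\]
Approximating $u$ by $v\in\mathscr{C}$ and $\varphi$ by $\psi\in\B\cap C_c(K)$, we
conclude that $\lim_nI_n(u,\varphi)$ always exists. As a function of $\varphi$, this
limit is a positive linear functional on $C_0(K)$ of norm at most $\E(u)$. By the
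Riesz representation theorem, such a functional is integration against a unique
finite positive Radon measure, whose total mass is the norm of the functional. This
proves \eqref{e:meas}, the bound on the mass, and \eqref{e:formula}.

Finally, let $0\le\psi\in C_c(K)$ and choose $\varphi_j\in\B\cap C_c(K)$ with
$\norm{\varphi_j-\psi}_{\sup}\le1/j$. The functions $(\varphi_j-1/j)^+$ belong to
$\B\cap C_c(K)$, lie between $0$ and $\psi$, and converge to $\psi$. By dominated
convergence, \eqref{e:formula} determines the integral of $\psi$, and hence the
Radon measure.
\end{proof}

\end{document}
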